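\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\lA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of observations: an elementary proof]{An Elementary Proof of the Stability of Observations under Uncertain Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Lazar's theorem on recovering the energy of a wave from its superposition with a solution of another evolution equation. H-measures are replaced by two integrations by parts in one identity. The argument reaches the boundary of the observability region, where the original statement needs a correction, as we show by counterexamples. It also covers the Schr\"odinger equation, without parabolic H-measures.
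\end{abstract}

\subjclass{93B07, 93C20, 35L05}
\keywords{averaged observability, robust observability, Caccioppoli inequality}

\maketitle

\section{Introduction}

Averaged observability, the dual of the averaged control of \cite{Z-aver,LZ}, asks whether the energy of a system can be recovered from a linear combination of its components. Lazar \cite[Theorem 2.2]{L} studied a wave $u_1$, governed by $\partial_t^2+\lA$, perturbed by a solution $u_2$ of $(\partial_t^k+c(x)\lA)u_2=0$. His main theorem says that if $u_1$ is observable from $\omega$, the two operators are separated there, and the initial data are suitably related, then $\theta_1u_1+\theta_2u_2$ still observes the energy of $u_1$. (We refer throughout to the arXiv text of \cite{L}.)

His proof relies on the H-measures of G\'erard and Tartar \cite{Ger,Tar}: their existence, their localisation principle and the domination of their off-diagonal entries. For the Schr\"odinger equation it needs a second theory, that of parabolic H-measures \cite{AL}. We know of no other proof in this generality.

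Neither theory is used here. The idea is easiest to see for two waves at a fixed time frequency $\tau$. Their sum $v=u_1+u_2$ satisfies
\[
\tau^{-2}\lA v=(1-c^{-1})u_1+c^{-1}v .
\]
Suppose that $v$ is small. Multiplying by $v$ shows that $\tau^{-1}\nabla v$ is small. Multiplying by $u_1$ then shows that $u_1$ is small.

Eliminating the perturbation by applying its operator to the observed sum is an idea of Zuazua \cite{Z}, who used it for commuting operators. Testing the equation for one unknown against the other is familiar from indirect observability \cite{A} and from the interior transmission problem \cite{S}. The compact remainder is removed by the usual compactness--uniqueness procedure \cite{BLR}. The reduction of uniqueness to an ODE in time, and the use of finite speed of propagation in that step, are taken from \cite{L}.

Our statement differs from the printed one in two respects. First, the latter is false if read literally. H-measures give only local convergence, and the estimate can fail when the operators are separated on $\omega$ but not on $\partial\omega$, or when $\partial\omega$ is very irregular. We therefore require separation on $\overline\omega$ and take $\omega$ Lipschitz. Neither change is needed when $u_1$ is observable from a compact subset of $\omega$, the situation in which local convergence suffices. Second, the equations have no evident meaning for $L^2$ functions and arbitrary continuous coefficients. We fix one by dividing the second equation by $c$ and by asking the coefficients of $\lA$ to be regular either in time or in space. In the other variable they remain merely continuous. In particular, all time independent continuous coefficients are admitted.

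Section 2 contains the proof for the wave equation, followed by the counterexamples. Section 3 transfers the proof to the Schr\"odinger equation, and Section 4 records what is left open.

\section{Observation of the perturbed wave equation}

\subsection{Setting}
Let $\Omega\subset\R^d$ be open and bounded, and let $\lA=-\dv(A(t,x)\nabla)$, where $A$ is real, symmetric, bounded, continuous and uniformly positive definite. On $(0,T)\times\Omega$ we study
\begin{equation}\label{system}
\begin{gathered}
\partial_t^2u_1+\lA u_1=0,\qquad \partial_t^ku_2+c(x)\lA u_2=0,\\
u_1|_{\partial\Omega}=0,\qquad (u_1,\partial_tu_1)(0)=\beta=(\beta_0,\beta_1)\in L^2(\Omega)\times H^{-1}(\Omega).
\end{gathered}
\end{equation}
Here $k\ge1$, and the bounded continuous function $c$ may be complex. Fix an open set $\omega\subseteq\Omega$ and put
\[
Q=(0,T)\times\omega,\qquad m=\max(k,2),\qquad E=\|\beta_0\|_{L^2}^2+\|\beta_1\|_{H^{-1}}^2 .
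\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R\times\omega)$, extending functions on $Q$ by zero.

The function $u_2$ need only belong to $L^2(Q)$ and satisfy its equation, divided by $c$, in $Q$. We allow either of the following ways of defining $\lA u$.
\begin{itemize}
\item[(T)] The derivatives $\partial_t^jA$, $j\le m-1$, are bounded. Solutions are taken with $\nabla u\in H^{1-m}_{\loc}(0,T;L^2_{\loc})$, and $u_1$ is a limit of finite energy solutions. For $k\le2$ this is the usual Lipschitz condition for well-posedness of the wave equation.
\item[(X)] The gradient $\nabla_xA$ is bounded and $\partial\Omega$ is $C^{1,1}$. Then $\lA(t)$ acts by transposition from $L^2(\omega)$ to $H^{-2}(\omega)$, and from $L^2(\Omega)$ to $D'=(H^2\cap H^1_0)'$, where the first equation is posed.
\end{itemize}
As in \cite{L}, the first problem is understood to be well posed. Thus $u_1\in C([0,T];L^2)\cap C^1([0,T];H^{-1})$ depends linearly on $\beta$, and
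\begin{equation}\label{energy}
\|u_1(t)\|_{L^2(\Omega)}^2+\|\partial_tu_1(t)\|_{H^{-1}(\Omega)}^2\le CE .
\end{equation}
The observability and separation hypotheses are:
\begin{itemize}
\item[(H1)] $E\le\tilde C\|u_1\|^2$ for all $\beta$.
\item[(H2)] $\omega$ is Lipschitz and $c$ is continuous on $\overline\omega$. On $\overline\omega$ we have $c\ne0$, and also $c\neq1$ if $k=2$.
\end{itemize}

\subsection{Averaged observability}
Fix $\theta_1\ne0$ and $\theta_2$, and let $v=u_1+(\theta_2/\theta_1)u_2$. The two equations give
\begin{equation}\label{identity}
\lA v=pu_1-c^{-1}\partial_t^kv\quad\text{in }Q,\qquad p=c^{-1}\partial_t^k-\partial_t^2 .
\end{equation}
The operator $p$ acts in time only and has order $m$. Its leading coefficient $a(x)$ is $-1$, $c^{-1}-1$ or $c^{-1}$, for $k=1$, $k=2$ or $k>2$ respectively. By (H2), $a$ has no zeros in $\overline\omega$.

The first lemma contains the two integrations by parts. A hat denotes the Fourier transform in time, and we identify Fourier multipliers with their symbols.

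\begin{lemma}\label{key}
Let $\omega$ be Lipschitz, let $m\ge2$, and let $a\in C(\overline\omega)$ have no zeros. Let $B$ be a real, symmetric, uniformly positive definite matrix field on $\R\times\omega$, with $\partial_t^jB$ bounded for $0\le j\le m-1$. Put $\Lambda=N+\partial_t$, with $N\ge1$ fixed and large enough. Suppose that $y,z,r,\Lambda^{-1}\nabla y\in L^2(\R\times\omega)$, that $\Lambda^{1-m}\nabla z\in L^2(\R\times K)$ for every compact $K\subset\omega$, and that
\begin{equation}\label{model}
-\dv(B\nabla z)=\Lambda^m(ay+r).
\end{equation}
Then for every $\eps>0$
\[
\|y\|\le\eps\|\Lambda^{-1}\nabla y\|+C\|r\|+C_\eps\|z\| .
\]
The constants do not depend on $y,z,r$, and $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Put $g=ay+r$, $F=B\nabla z$ and $S=\|y\|+\|\Lambda^{-1}\nabla y\|+\|r\|$. We cut off a boundary layer whose width is a small fraction of the wavelength. For $\delta,\sigma\in(0,1)$ let
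\[
\rho(x)=(\dist(x,\partial\omega)-\sigma)_+,\qquad
\chi=\frac{\rho\Lambda}{\rho\Lambda+\delta},\qquad M=\chi\Lambda^{1-m}.
\]
The parameter $\sigma$ only makes the support compact, and no constant depends on it. Dependence on $\delta$ is shown by a subscript. As $\re\Lambda\geq0$, we have $|\rho\Lambda+\delta|\ge\max(\rho|\Lambda|,\delta)$, so that
\[
|\chi|\le1,\qquad|\nabla\chi|\le\frac{|\Lambda|}{\delta},\qquad|1-\chi|\le\min\Big(1,\frac{\delta}{\rho|\Lambda|}\Big).
\]
Ellipticity gives
\begin{equation}\label{coercive}
\|MF\|^2\le C\re(MF,M\nabla z).
\end{equation}
This is immediate if $B$ does not depend on $t$. In general, where $\rho>0$, the operator $M=(\Lambda+\delta/\rho)^{-1}\Lambda^{2-m}$ is a product of $m-1$ factors $R=(\nu+\partial_t)^{-1}$ with $\nu\ge N$. Each has norm at most $1/N$ and satisfies $RB=(B-RB_t)R$. Hence $MB=(B+O(1/N))M$, the $O(1/N)$ being in operator norm on $L^2(\R)$, uniformly in $x,\delta,\sigma$. This proves \eqref{coercive} for large $N$.

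Transform \eqref{model} in time, divide by $\Lambda^{m-1}$ and test against $|\chi|^2\hat\varphi$. We obtain
\begin{equation}\label{test}
\big|(\chi g,\chi\Lambda^*\varphi)-(MF,\chi\nabla\varphi)\big|\le\frac2\delta\,\|MF\|\,\|\Lambda\varphi\| .
\end{equation}
We use this twice. The choice $\varphi=\Lambda^{1-m}z$, together with \eqref{coercive}, gives
\[
\|MF\|^2\le CS\|z\|+C_\delta\|z\|^2 .
\]
Next take $\varphi=b(\Lambda^*)^{-1}y$, where $b(x)$ is a Lipschitz function with $\re(a\bar b)\ge1$, for instance a close uniform approximation of $2/\bar a$. Since $\|\nabla\varphi\|+\|\Lambda\varphi\|\le CS$, we get $\|\chi y\|^2\le C\|r\|\|\chi y\|+C_\delta S\|MF\|$. By Young's inequality the two bounds yield
\begin{equation}\label{inside}
\|\chi y\|^2\le\delta S^2+C\|r\|^2+C_\delta\|z\|^2 .
\end{equation}
By dominated convergence, \eqref{inside} also holds for $\sigma=0$, which we now assume.

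It remains to estimate the boundary layer. For $f\in H^1(\omega)$ and $s>0$,
\[
\int_{\{\rho<s\}}|f|^2\,dx\le Cs\|f\|_{L^2(\omega)}\|f\|_{H^1(\omega)} .
\]
Indeed, $\partial\omega$ is locally a Lipschitz graph, and $\sup|f|^2\le C\|f\|_{L^2}\|f\|_{H^1}$ on each transversal segment of fixed length. Consequently
\[
\int_\omega\min(1,s/\rho)^2|f|^2dx=\int_0^1\!\!\int_{\{\rho<s/\sqrt\mu\}}|f|^2\,dx\,d\mu\le Cs\|f\|_{L^2(\omega)}\|f\|_{H^1(\omega)} .
\]
Taking $f=\hat y(\tau)$ and $s=\delta/|\Lambda|$, and integrating in $\tau$, gives $\|(1-\chi)y\|^2\le C\delta S^2$. Thus $\|y\|\le C\sqrt\delta\,S+C\|r\|+C_\delta\|z\|$, and the claim follows for small $\delta$.
\end{proof}

\begin{remark}\label{automatic}
Suppose that $B$ is independent of $t$ and that $\hat z(\tau)\in H^1_{\loc}(\omega)$ for almost every $\tau$. Then the assumption on $\nabla z$ follows from \eqref{model}, from $m\le2m-2$, and from Caccioppoli's inequality
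\begin{equation}\label{cacc}
\|\nabla f\|_{L^2(K)}^2\le C_K\|f\|_{L^2(\omega)}\big(\|\dv(B\nabla f)\|_{L^2(\omega)}+\|f\|_{L^2(\omega)}\big).
\end{equation}
\end{remark}

The term $\Lambda^{-1}\nabla y$ will be controlled by a time primitive of $u_1$. For time independent coefficients this is simply $U=-\lA^{-1}\partial_tu_1$. The next lemma serves only to allow time dependence.

\begin{lemma}\label{primitive}
For every $\eta>0$ there is a bounded linear map $\beta\mapsto U\in H^1(Q)$ such that $e=u_1-\partial_tU$ satisfies $\|e\|\le\eta E^{1/2}$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be $A$ in case (T), and a mollification of $A$ in time in case (X). Let $G(t)$ be the Dirichlet inverse of $\tilde\lA=-\dv(\tilde A\nabla)$. Both $G$ and its time derivative $G'$ are uniformly bounded from $H^{-1}$ to $H^1_0$, and the wave equation gives
\[
u_1=-\partial_t(G\partial_tu_1)+G'\partial_tu_1+G(\tilde\lA-\lA)u_1 .
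\]
In case (T) the last term is absent, the identity extends from finite energy solutions by continuity, and we put $e=f=0$. In case (X) write $W=\tilde A-A$ and split the last term as $e+f$, where
\[
e=-G\sum_{i,j}\partial_i\partial_j(W_{ij}u_1),\qquad f=G\sum_{i,j}\partial_i\big((\partial_jW_{ij})u_1\big).
\]
Here $f(t)$ is bounded in $H^1_0$ by $CE^{1/2}$. By $H^2$ regularity \cite[Chapter 9]{GT} and duality, $G:D'\to L^2$ is bounded independently of the mollification. So $\|e\|\le C\|W\|_\infty E^{1/2}\le\eta E^{1/2}$ for a fine enough mollification. In both cases \eqref{energy} shows that $U=-G\partial_tu_1+\int_0^t(G'\partial_tu_1+f)$ is as required.
\end{proof}

We can now prove the weak estimate, which needs no relation between the data.

\begin{proposition}\label{weak}
Assume {\rm(H1)} and {\rm(H2)}. There is a bounded linear map $\beta\mapsto U\in H^1(Q)$ such that all pairs of solutions of \eqref{system} satisfy
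\begin{equation}\label{weak-obs}
E\le C\big(\|v\|^2+\|U\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By (H1) and \eqref{energy} there is $\zeta\in C_c^\infty(0,T)$ with $E\le2\tilde C\|\zeta u_1\|^2$ for all $\beta$.

We first write $\lA(\zeta v)=-\dv(B\nabla z)$ with $\|z\|\le C\|v\|$. In case (T) take $z=\zeta v$ and let $B$ extend $A$ to all times. In case (X) take $B=I$. This is possible because $\lA:L^2(\omega)\to H^{-2}(\omega)$ is bounded and $\Delta:L^2(\omega)\to H^{-2}(\omega)$ has a bounded right inverse, by the Riesz theorem for the norm $\|\Delta\cdot\|_{L^2}$ on $H^2_0(\omega)$.

Take $U,e$ from Lemma \ref{primitive} and put $y=\zeta\partial_tU$, so that $\|\Lambda^{-1}\nabla y\|\le C_\eta E^{1/2}$. Multiplied by $\zeta$, identity \eqref{identity} becomes \eqref{model} with
\[
\Lambda^mr=\zeta p\,\partial_tU-a\Lambda^m(\zeta\partial_tU)+\zeta pe-\zeta c^{-1}\partial_t^kv .
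\]
The terms containing $\partial_t^{m+1}U$ cancel. By Leibniz's rule, what remains is a finite sum of terms $\partial_t^j(\psi w)$, with $j\le m$, $w\in\{U,e,v\}$, and bounded coefficients $\psi$ independent of $\eta$. Hence $\|r\|\le C(\|U\|+\|e\|+\|v\|)$.

The condition on $\nabla z$ holds by definition in case (T), and by interior regularity for $\Delta$ and Remark \ref{automatic} in case (X). Lemma \ref{key} gives
\[
E^{1/2}\le C(\|y\|+\|e\|)\le C(\eta+\eps C_\eta)E^{1/2}+C\|U\|+C_\eps\|v\|,
\]
with $C$ independent of $\eta$ and $\eps$. Choose $\eta$ and then $\eps$ so small that the first term is absorbed.
\end{proof}

To remove the compact term we relate the two components. Call a pair of solutions \emph{admissible} if it obeys the prescribed relation, about which we assume the following.
\begin{itemize}
\item[(H3)] Admissibility is preserved by scalar multiples and by limits of $(\beta,u_2)$ in $L^2\times H^{-1}\times L^2(Q)$. For admissible pairs and $j=0,1$,
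\[
\partial_t^j(\theta_1u_1+\theta_2u_2)(0)=0\ \text{ on }\omega\quad\Longrightarrow\quad\beta_j=0\ \text{ on }\omega .
\]
\end{itemize}
The implication is the hypothesis of \cite{L}. The stability under limits is used there as well. It holds whenever the second problem is well posed and its data are given by a bounded linear operator applied to $\beta$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and let $\theta_1\neq0$. There is a constant $C$ such that every admissible pair satisfies
\begin{equation}\label{strong}
\|\beta_0\|_{L^2}^2+\|\beta_1\|_{H^{-1}}^2\le C\int_0^T\!\!\int_\omega|\theta_1u_1+\theta_2u_2|^2\,dx\,dt .
\end{equation}
\end{theorem}

\begin{proof}
For $\theta_2=0$ this is (H1), so let $\theta_2\ne0$. If \eqref{strong} fails, there are admissible pairs with $E^n=1$ and $\|v^n\|\to0$. By Rellich's theorem we may assume that $U^n$ converges in $L^2(Q)$. Applied to differences, \eqref{weak-obs} shows that $\beta^n$ converges, and then so do $u_1^n$ and $u_2^n$ in $L^2(Q)$. The limit is an admissible pair with $E=1$ and $v=0$ on $Q$. By (H3), $\beta_0=\beta_1=0$ on $\omega$.

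Identity \eqref{identity} now reads $pu_1=0$. This is an ODE of order $m$ in $L^2(\omega)$, with bounded time independent coefficients and an invertible leading one. Hence $t\mapsto u_1(t)|_\omega$ is analytic on $[0,T]$, and it vanishes at $0$ together with its first derivative. If $k\le2$, then $m=2$ and $u_1=0$ on $Q$.

The same holds for $k>2$. In case (T), finite speed of propagation gives $u_1=0$ on each compact $K\subset\omega$ for small times, and by analyticity for all times. In case (X), suppose that the Taylor series of $u_1|_\omega$ starts with $t^jf$, where $j\ge2$ and $f\ne0$. Then $\partial_t^2u_1$ starts with $j(j-1)t^{j-2}f$, whereas $\lA u_1=O(t^j)$ in $H^{-2}(\omega)$, which is impossible.

Thus $u_1=0$ on $Q$ and $E=1$, contrary to (H1).
\end{proof}

\begin{remark}\label{variants}
The same proof gives the following variants.
\begin{itemize}
\item Suppose that (H1) holds with $\omega$ replaced by a compact subset $K$. Then $\omega$ may be any open set, and the conditions on $c$ are needed only on $\omega$. Choose a smooth open set $\omega_0$ with $K\subset\omega_0\Subset\omega$, and use Proposition \ref{weak} and the ODE on $\omega_0$.
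\item If $k\ge2$, (X) holds and $c\in W^{2,\infty}(\omega)$, then $c\lA:L^2\to H^{-2}$ is bounded and $c$ may vanish. Replace \eqref{identity} by $c\lA v=(\partial_t^k-c\partial_t^2)u_1-\partial_t^kv$, for which $a$ is $1-c$ or $1$. For $k=1$, the condition $c\neq0$ is already needed for the separation of characteristic sets in \cite{L}.
\item Regularity of $\partial\Omega$ in (X) is used only in Lemma \ref{primitive}. It can be dropped if $A$ is also Lipschitz in time, since then we may take $\tilde A=A$.
\end{itemize}
\end{remark}

\subsection{The boundary of the observability region}
In both examples $A=I$, $k=2$, $\theta_1=\theta_2=1$, $T=2\pi$ and $\omega=\Omega\subseteq(0,\pi)^d$, so (H1) follows by expanding in eigenfunctions. The first satisfies every printed hypothesis of \cite[Theorem 2.2]{L}. It shows that $c\ne1$ on the open set $\omega$ is not enough.

\begin{example}
Let $\Omega=(0,\pi)^2$ and $c=(1+x_2^4)^{-1}$. Impose the Dirichlet condition on $u_2$, and let
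\[
u_2(0)=(x_2-1)\beta_0,\qquad\partial_tu_2(0)=0 .
\]
The sum $u_1+u_2$ has data $(x_2\beta_0,\beta_1)$, so (H3) holds. Take $0\ne f\in C_c^\infty(0,1)$ and put
\[
\phi_n=n^{1/6}f(n^{1/3}x_2)\sin nx_1,\qquad w_n=\phi_n\cos nt .
\]
Both $(\partial_t^2-\Delta)w_n$ and $(c^{-1}\partial_t^2-\Delta)w_n$ have the form $g_n(x_2)\sin nx_1\cos nt$ with $\|g_n\|_{L^2}=O(n^{2/3})$. They are therefore $O(n^{-1/3})$ in $H^{-1}(\Omega)$. Also $\|x_2\phi_n\|_{L^2}=O(n^{-1/3})$. For $\beta^n=(\phi_n,0)$, Duhamel's formula gives $\|u_1^n-w_n\|+\|u_2^n+w_n\|\to0$. Thus $\|u_1^n+u_2^n\|\to0$ while $E^n$ is a positive constant, and \eqref{strong} fails.
\end{example}

The second example shows that $\omega$ cannot be an arbitrary open set, even for constant coefficients.

\begin{example}
Let $O\subset\R^3$ be a cube and let $\gamma>0$. Remove from $O$ the closed balls of radius $\gamma h^3/4\pi$ centred at $h\mathbf Z^3$. By \cite{CM}, the inverse Dirichlet Laplacian of the perforated cube, extended by zero, converges on $L^2(O)$ to $(-\Delta+\gamma)^{-1}$ as $h\to0$. By self-adjointness and Rellich's theorem the convergence is in norm.

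Take disjoint open cubes $O_n\subset(0,\pi)^3$ with first normalised Dirichlet eigenpairs $(\mu_n,\psi_n)$. With $\gamma=\mu_n$ we obtain perforated cubes $\Omega_n$ whose first eigenpairs satisfy $|\lambda_n-2\mu_n|+\|\phi_n-\psi_n\|_{L^2}\le1/n$. Let $\Omega=\bigcup\Omega_n$ and $c=2$. On $\Omega_n$ let $u_2$ be the restriction of the Dirichlet solution in $O_n$ with data $((1/n-1)\beta_0,0)$, extended by zero. Then (H3) holds. For $\beta^n=(\phi_n,0)$ we have $E^n=1$, but
\[
u_1^n+u_2^n=\phi_n\cos(\sqrt{\lambda_n}\,t)-\psi_n\cos(\sqrt{2\mu_n}\,t)+O(1/n)\longrightarrow0\quad\text{in }L^2(Q).
\]
\end{example}

\section{Observation of the perturbed Schr\"odinger equation}

Now let $A=A(x)$, with solutions understood as in (T), and replace the first problem in \eqref{system} by
\[
i\partial_tu_1=\lA u_1,\qquad u_1|_{\partial\Omega}=0,\qquad u_1(0)=\beta_0\in L^2(\Omega).
\]
Put $E=\|\beta_0\|_{L^2}^2$. The following result corresponds to \cite[Theorems 3.1 and 3.3]{L}. The excluded value of $c$ is printed there as $-i$, but the two equations coincide for $k=1$ and $c=i$.

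\begin{theorem}
Assume {\rm(H1)}, and {\rm(H3)} for the single datum $\beta_0$. Let $\omega$ be Lipschitz and let $c\in C(\overline\omega)$ have no zeros, with $c\ne i$ on $\overline\omega$ if $k=1$. If $\theta_1\ne0$, then $E\le C\|\theta_1u_1+\theta_2u_2\|^2$ for all admissible pairs.
\end{theorem}

\begin{proof}
Identity \eqref{identity} holds with $p=c^{-1}\partial_t^k+i\partial_t$, which has order $k$ and a leading coefficient without zeros. The function $U=i\lA^{-1}u_1$ is bounded in $H^1(Q)$ by $CE^{1/2}$, and $\partial_tU=u_1$.

For time independent $B$, the proof of Lemma \ref{key} uses only the properties $\re\Lambda\ge0$ and $|\Lambda|\ge1$ of the symbol. So the lemma and Remark \ref{automatic} apply with $\Lambda=(1+\partial_t)^{1/2}$ and $2k$ in place of $m$. For $y=\zeta u_1$ we have $\hat y\in H_0^1(\Omega)$ and $\lA\hat y=-\tau\hat y-i\widehat{\zeta'u_1}$. Testing against $\hat y$ gives $\|\Lambda^{-1}\nabla y\|\le CE^{1/2}$. The proof of Proposition \ref{weak}, with $e=0$ and $z=\zeta v$, now yields \eqref{weak-obs}.

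As in Theorem \ref{main}, it remains to show that $u_1=0$ on $Q$ if $pu_1=0$ on $Q$ and $\beta_0=0$ on $\omega$. Otherwise the Taylor series of $u_1|_\omega$ starts with $t^jf$, where $j\ge1$ and $f\ne0$. The function $w(t)=t^{-j}(U(t)-U(0))\in H^1_0(\Omega)$ then satisfies $w(t)\to0$ and $\lA w(t)\to if$ in $L^2(\omega)$ as $t\to0$. By \eqref{cacc}, $\nabla w(t)\to0$ in $L^2_{\loc}(\omega)$. Hence $f=0$, a contradiction.
\end{proof}

\section{Conclusion}

When the elliptic parts of the two operators are proportional, stability of observations follows from identity \eqref{identity} and two choices of test function in \eqref{test}. Passing from the wave equation to the Schr\"odinger equation changes only the weight $\Lambda$ in the key lemma.

We make no claim when $A$ satisfies neither (T) nor (X), or when $c$ vanishes outside the case described in Remark \ref{variants}. There a notion of $L^2$ solution would first have to be specified. Nor have we treated the other results of \cite{L}, on weak estimates for general perturbing operators, on infinite systems and on simultaneous observability. It would be interesting to know how far the Lipschitz condition on $\omega$ can be relaxed when $\Omega$ is smooth.

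\end{document}
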